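\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\free}{\mathbb{F}\langle x,y\rangle}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{Finite Dimensional Representations of Leavitt Path Algebras of Separated and Weighted Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L$ be the Leavitt path algebra, over any field $\F$, of an arbitrary separated digraph, a row-finite weighted digraph or a hypergraph. We prove that either the category of finite dimensional $L$-modules is a direct sum of copies of the finite dimensional module categories of $\F$, of $\F[x,x^{-1}]$ and of the algebra freely generated by two idempotents, or else $L$ maps onto a matrix algebra over the free algebra $\free$. A reduction algorithm decides between the two cases, and for a finite graph so does the sign of a quadratic form. The same dichotomy holds for modules that are only finite dimensional at each vertex. For an ordinary digraph, row-finite or not, these modules are classified by tail classes of boundary paths.
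\end{abstract}

\section{Introduction}

The aim of this paper is to decide when the finite dimensional representations of the Leavitt path algebra of a separated digraph, a weighted digraph or a hypergraph can be classified, and to classify them whenever they can. The starting point is a theorem of Ko\c{c} and \"Ozayd\i n \cite[Theorem 4.7]{ko}. If $\Gamma$ is a row-finite digraph, then the category $\MM^{fd}_{L(\Gamma)}$ of finite dimensional modules is a direct sum of copies of $\MM^{fd}_{\F}$ and $\MM^{fd}_{\F[x,x^{-1}]}$, indexed by the maximal sinks and the maximal cycles with finitely many predecessors. We extend this in three ways. The digraph may have infinite emitters, it may be separated or weighted, and the modules need only be of \textit{finite type}, that is, finite dimensional at each vertex. Our tools are a reduction algorithm for possibly infinite hypergraphs (Theorem \ref{reduction}) and a way of specializing any hypergraph to one with one or two hyperedges (Lemma \ref{special}).

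Here is the answer for finite dimensional modules (Theorem \ref{main}). Let $L$ be one of these algebras, over an arbitrary field $\F$, and let $\DD:=\F\langle p,q\rangle/(p^2-p,\,q^2-q)$. Then exactly one of two things happens. Either
$$\MM_L^{fd}\ \simeq\ \Big(\bigoplus_{\mathcal S}\MM^{fd}_{\F}\Big)\oplus\Big(\bigoplus_{\mathcal T}\MM^{fd}_{\F[x,x^{-1}]}\Big)\oplus\Big(\bigoplus_{\mathcal U}\MM^{fd}_{\DD}\Big)$$
for index sets $\mathcal S,\mathcal T,\mathcal U$ determined by the graph, or
$$L\ \text{ has a quotient isomorphic to }\ M_n(\free)\ \text{ for some } n\geq1 .$$
In the first case all indecomposables can be listed, and they are uniserial. In the second case $\MM_L^{fd}$ contains $\MM^{fd}_{\free}$ as a full subcategory closed under submodules. So it is strictly wild, and even its simple objects include those of the free algebra. Which case occurs does not depend on $\F$. For modules of finite type the statement is the same, with locally finite direct sums and with $n$ allowed to be infinite.

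When the graph is finite there is also a criterion in the style of Gabriel's theorem (Theorem \ref{form}). The category $\MM_L^{fd}$ is representation finite, tame or wild according as an explicit quadratic form on the dimension functions is positive, nonnegative but not positive, or somewhere negative. When $\Gamma$ is an ordinary digraph, with no finiteness hypothesis, neither $\DD$ nor the wild case appears. The summands for modules of finite type then correspond to the tail classes of boundary paths having finitely many members starting at each vertex (Theorem \ref{ordinary}).

The closest earlier results are the following. Dimension functions were used to decide the \textit{existence} of a nonzero finite dimensional module for finitely separated digraphs in \cite{ko1}, and for hypergraphs by Mohan and Suhas \cite{ms}. Bock, Hazrat and Sebandal \cite{bhs} studied graded versions of \cite{ko} for finite digraphs, and named infinite emitters and weights as directions for extension. Over an algebraically closed field, Buchanan, Dimitrov, Grace, Paquette, Wehlau and Xu \cite{bdg} showed that nontrivial free products of semisimple algebras are strictly wild, with the single exception of $\DD$. Up to Morita equivalence these are the algebras of finite separated digraphs with only one nonsink and no loops. Also over such fields, Le Bruyn \cite{leb} and Adriaenssens and Le Bruyn \cite{al} described the representation varieties of formally smooth algebras, such as trees of semisimple algebras, by local quivers. For ordinary digraphs the simple modules that appear below are known \cite{che,ar}, and the role of tail classes agrees with the role of orbits in the groupoid approach \cite{ste,csw}.

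Section 2 translates modules into representations of a hypergraph. Section 3 contains the reduction algorithm and describes the three tame pieces. Section 4, the core of the paper, proves that every other outcome of the algorithm is wild. The classification and some examples are in Section 5.

\section{Preliminaries}

\subsection{Leavitt Path Algebras}

Throughout, $\F$ is any field and $\N=\{0,1,2,\dots\}$. A \textbf{digraph} $\Gamma=(V,E,s,t)$ has vertices $V$, arrows $E$, and source and target functions $s,t$. The sets $V$ and $E$ may have any cardinality. A vertex is a \textit{sink} if it emits no arrow and an \textit{infinite emitter} if it emits infinitely many. A digraph with no infinite emitters is \textit{row-finite}.

A \textbf{separated digraph} is a digraph with a partition $\Pi$ of $E$ such that the arrows in each part $X$ have a common source $sX$. Its Leavitt path algebra \cite{ag} is generated by $V\sqcup E\sqcup E^*$ subject to

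\smallskip
\begin{tabular}{ll}
(V) & $vw=\delta_{v,w}v$ for $v,w\in V$,\\
(E) & $(se)e=e=e(te)$ and $(te)e^*=e^*=e^*(se)$ for $e\in E$,\\
(SCK1) & $e^*f=\delta_{e,f}\,te$ for $e,f$ in the same part,\\
(SCK2) & $sX=\sum_{e\in X}ee^*$ for each finite part $X$.
\end{tabular}
\smallskip

\noindent When the parts are the nonempty sets $s^{-1}(v)$, this is the usual algebra $L(\Gamma)$.

A \textbf{weighted digraph} is a row-finite digraph with a function $\omega:E\to\{1,2,\dots\}$. For a nonsink $v$ put $\omega(v):=\max\{\omega(e): se=v\}$. Its Leavitt path algebra \cite{haz} is generated by $V$ and elements $e_i,e_i^*$ for $e\in E$ and $1\le i\le\omega(e)$. The relations are (V), (E) for each pair $e_i,e_i^*$, and, for each nonsink $v$,
$$\sum_{se=v}e_ie_j^*=\delta_{i,j}v\quad(i,j\le\omega(v)),\qquad \sum_{i\le \omega(v)}e_i^*f_i=\delta_{e,f}\,te\quad(se=sf=v),$$
where $e_i=e_i^*=0$ for $i>\omega(e)$.

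A \textbf{hypergraph} $H$ consists of a set $V_H$ of vertices and a set of hyperedges $h$, each having two \textbf{sides} $A_h$ and $B_h$. A side is an indexed family of vertices, with repetitions allowed. We write sides as formal sums and $h$ as the equation $A_h=B_h$. The \textbf{size} of a side is its number of terms, counted with multiplicity. If all sides are finite and nonempty, then $H$ has a Leavitt path algebra $L(H)$ \cite{pre1}, an instance of Bergman's construction \cite{ber}. It is generated by $V:=V_H$, subject to (V), and for each hyperedge $h:\sum a_i=\sum b_j$ by elements $h_{ij}=a_ih_{ij}b_j$ and $h_{ij}^*=b_jh_{ij}^*a_i$, subject to
$$\sum_jh_{ij}h_{kj}^*=\delta_{i,k}a_i,\qquad \sum_ih_{ij}^*h_{ik}=\delta_{j,k}b_j .$$

From now on $L$ is an algebra of one of these three kinds. Modules are unital right modules, so $M=\bigoplus_{v\in V}Mv$. A module is of \textbf{finite type} if every $Mv$ is finite dimensional. We write $\MM_L^{ft}$ and $\MM_L^{fd}$ for the categories of modules of finite type and of finite dimension. For a set $I$ and an algebra $R$, $M_I(R)$ is the algebra of $I\times I$ matrices over $R$ with finitely many nonzero entries.

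\subsection{$L$-Modules and Hypergraph Representations}

A \textbf{representation} $M$ of a hypergraph $H$ assigns a vector space $M(v)$ to each vertex and an isomorphism $M(h):M(A_h)\to M(B_h)$ to each hyperedge. Here $M(\sum a_i):=\bigoplus M(a_i)$, and we require that only finitely many of these summands be nonzero. A morphism is a family of linear maps at the vertices intertwining all the $M(h)$. We denote the category by $\Rep(H)$, and its full subcategory of representations with all $M(v)$ finite dimensional by $\rep(H)$. Exchanging the two sides of a hyperedge does not affect these categories.

Maps act on the right, so $M(h)$ is a block matrix acting on rows. A family of subspaces $M'(v)\subseteq M(v)$ is a subrepresentation if and only if it is respected by all blocks of the $M(h)$ \textit{and} of the $M(h)^{-1}$. We will often use that, for invertible $D$ and $\psi$, the block matrix
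\begin{equation}\label{schur}
\Phi=\begin{pmatrix}D&P\\Q&\psi+QD^{-1}P\end{pmatrix}
\end{equation}
is invertible, with
$$\Phi^{-1}=\begin{pmatrix}D^{-1}+D^{-1}P\psi^{-1}QD^{-1}&-D^{-1}P\psi^{-1}\\-\psi^{-1}QD^{-1}&\psi^{-1}\end{pmatrix}.$$

We attach to the graph defining $L$ a hypergraph $H_L$ whose vertex set contains $V$. For $L=L(H)$ it is $H$. For a separated digraph we add a vertex $q_X$ for each infinite part $X$, and take the hyperedges
$$sX=\sum_{e\in X}te\quad(X\text{ finite}),\qquad sX=q_X+\sum_{e\in X}te\quad(X\text{ infinite}).$$
For a weighted digraph we add vertices $q_{v,k}$ for each nonsink $v$ and $0<k<\omega(v)$, and take the hyperedges
$$q_{v,k-1}+v=q_{v,k}+\sum_{se=v,\ \omega(e)=k}te\qquad(1\le k\le\omega(v)),$$
omitting $q_{v,0}$ and $q_{v,\omega(v)}$. These last equations are essentially Preusser's relations for the monoid of projective modules \cite{pre2}. For finitely separated digraphs the next statement is in \cite{ko1}.

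\begin{proposition}\label{dictionary}
There is an exact equivalence $M\mapsto\bigoplus_{v\in V}M(v)$ from $\Rep(H_L)$ to a full subcategory of $L$-modules that is closed under submodules. The generators of $L$ act by fixed sums of products of blocks of the $M(h)^{\pm1}$. The equivalence restricts to $\rep(H_L)\simeq\MM_L^{ft}$.
\end{proposition}

\begin{proof}
For hypergraphs this restates the defining relations.

For a separated digraph, consider the modules $M$ such that each part contains only finitely many $e$ with $Mte\neq0$. The $ee^*$ for $e\in X$ are orthogonal idempotents on $MsX$, and multiplication by $e$ is an isomorphism $Mee^*\to Mte$ with inverse $e^*$. So every module of finite type has this property. For infinite $X$ put $M(q_X):=\{m\in MsX: me=0\text{ for all }e\in X\}$. Then $MsX=M(q_X)\oplus\bigoplus_{e\in X}Mee^*$, and for finite $X$ the same holds without the first summand. This gives a representation. Conversely, given a representation, let $e$ and $e^*$ act by the corresponding blocks of $M(h)$ and $M(h)^{-1}$. The relations hold, and the two constructions are naturally inverse.

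For a weighted digraph, fix a nonsink $v$ and put $n=\omega(v)$. Let $A^1,\dots,A^n$ be copies of $Mv$, and let $B^k$ be the direct sum of the $Mte$ with $se=v$ and $\omega(e)=k$. The relations at $v$ say that the matrix $(e_i)$ is an isomorphism $\bigoplus A^k\to\bigoplus B^k$ with inverse $(e_i^*)$. Identify the two spaces by it. The vanishing of $e_i$ and $e_i^*$ for $i>\omega(e)$ says that $A^k\subseteq B^{\ge k}$ and $B^k\subseteq A^{\le k}$ for all $k$. Put $Q^k:=A^{\le k}\cap B^{>k}$, so that $Q^0=Q^n=0$. By the modular law,
$$Q^{k-1}\oplus A^k=A^{\le k}\cap B^{\ge k}=Q^k\oplus B^k .$$
So $M(q_{v,k}):=Q^k$ gives a representation. Conversely, isomorphisms $Q^{k-1}\oplus A^k\to Q^k\oplus B^k$ identify all the spaces $B^{\le k}\oplus Q^k\oplus A^{>k}$, $0\le k\le n$, with each other. Under these identifications $B^{\le k}\oplus Q^k=A^{\le k}$ and $Q^k\oplus A^{>k}=B^{>k}$. Hence the two inclusions hold and $Q^k=A^{\le k}\cap B^{>k}$. The constructions are again naturally inverse.

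In both cases the space at an added vertex is a subspace of a finite direct sum of copies of some $Mv$. This gives the last assertion.
\end{proof}

\subsection{Dimension Functions and Support}

A \textbf{dimension function} on $H$ is a function $d:V_H\to\N$ such that $d(A_h)=d(B_h)<\infty$ for every $h$, where $d$ is extended additively to sides. We denote the common value by $d(h)$. The dimension functions are exactly the functions $v\mapsto\dim M(v)$ with $M\in\rep(H)$. If $\alpha\le d$ are dimension functions, so is $d-\alpha$. A nonzero dimension function is \textbf{minimal} if it is not the sum of two nonzero ones.

We call $H$ \textbf{positive} if its sides are finite and nonempty and it has a nowhere zero dimension function. The \textbf{support hypergraph} $H_d$ of a dimension function $d$ is obtained by deleting all vertices outside $\supp d$, from $V_H$ and from all sides, and deleting the hyperedges with $d(h)=0$. It is positive. Its representations are the representations of $H$ that vanish outside $\supp d$.

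\begin{lemma}\label{minimal}
Let $H$ be positive.

(i) If $d$ is a dimension function and $d(v)>0$, then there is a minimal dimension function $\alpha\le d$ with $\alpha(v)>0$.

(ii) Let $S_1,\dots,S_m$ be representations with distinct minimal dimension functions and let $U_1,\dots,U_m$ be vector spaces. Then the subrepresentations of $\bigoplus U_i\otimes S_i$ are the $\bigoplus U_i'\otimes S_i$ for subspaces $U_i'\subseteq U_i$.
\end{lemma}

\begin{proof}
(i) Consider the dimension functions $\alpha\le d$ with $\alpha(v)>0$. The pointwise infimum of a chain of them agrees on any finite set of vertices with a member of the chain, so it is again such a function. By Zorn's lemma there is one, $\alpha$, with no smaller one below it. If $\alpha$ were a sum of two nonzero dimension functions, one of them would be positive at $v$ and smaller than $\alpha$.

(ii) By minimality $S_i$ is simple, and stays simple over an algebraic closure of $\F$. An endomorphism of $S_i$ has an eigenvalue in the closure, so it is that scalar, which must then lie in $\F$. Thus the $S_i$ are pairwise nonisomorphic simple $L(H)$-modules with $\End S_i=\F$. The claim is now the usual description of the submodules of a semisimple module.
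\end{proof}

\section{The Reduction Algorithm}

Let $H$ be positive. Suppose we are given a set $Z$ of vertices and distinct hyperedges $h_u: u=R_u$ for $u\in Z$. Suppose also that there is no infinite sequence $u_1,u_2,\dots$ in $Z$ with each $u_{i+1}$ a term of $R_{u_i}$. Put $\bar v:=v$ for $v\notin Z$, and recursively $\bar u:=\overline{R_u}$ for $u\in Z$, where the bar is extended additively. By K\"onig's lemma each $\bar v$ is a finite nonempty sum of vertices outside $Z$. To \textbf{eliminate} $Z$ is to delete $Z$ and the $h_u$, and to replace every $v$ by $\bar v$ in the remaining hyperedges. A hypergraph obtained from $H$ by finitely many eliminations is a \textbf{reduction} of $H$.

For one vertex of a digraph this is the reduction step of \cite{ko}. For finite hypergraphs, Morita invariant moves of this kind were studied by Preusser \cite{pre3}.

\begin{lemma}\label{morita}
A reduction $\bar H$ of a positive hypergraph $H$ is positive. There is an exact equivalence $\Rep(\bar H)\simeq\Rep(H)$ that restricts to $\rep(\bar H)\simeq\rep(H)$ and identifies the monoids of dimension functions.
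\end{lemma}

\begin{proof}
It suffices to treat one elimination. Given $N\in\Rep(\bar H)$, put $\tilde N(v):=N(\bar v)$, let $\tilde N(h_u)$ be the identity, and put $\tilde N(h):=N(h)$ for the other hyperedges. Given $M\in\Rep(H)$, the maps $M(h_u)$ compose, by well-founded induction, to isomorphisms $\theta_v:M(v)\to M(\bar v)$ that are natural in $M$. Transporting the remaining $M(h)$ along $\theta$ gives a representation $\bar M$ of $\bar H$. The composite $N\mapsto\tilde N\mapsto\overline{\tilde N}$ is the identity, and $\theta$ is a natural isomorphism from $M$ to $\widetilde{\bar M}$. Dimension functions correspond by restriction and by the rule $d(v)=d(\bar v)$.
\end{proof}

A hyperedge is a \textbf{loop} if it has the form $v=v$. It is a \textbf{cross} if it has the form $a_1+a_2=b_1+b_2$ with four distinct vertices. It is \textbf{large} if both sides have size at least 2 and it is not a cross. A hypergraph is \textbf{reduced} if each hyperedge is a loop, a cross or large. A reduction that is reduced is called \textbf{complete}.

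\begin{theorem}\label{reduction}
Every positive hypergraph, finite or infinite, has a complete reduction, reached by two eliminations.
\end{theorem}

\begin{proof}
\textit{Step 1.} The hyperedges with both sides of size 1 form an undirected graph on $V_H$. Choose a spanning tree and a root in each component. Let $Z$ consist of the vertices that are not roots, and let $h_u$ be the first edge of the tree path from $u$ to its root. After eliminating $Z$, every hyperedge with both sides of size 1 is a loop.

\textit{Step 2.} In the new hypergraph, let $Z$ consist of the vertices $u$ for which there is a hyperedge $u=R_u$ with $R_u$ of size at least 2, and choose one such $h_u$ for each. If $d$ is a nowhere zero dimension function, then $d(w)<d(u)$ for each term $w$ of $R_u$. So $Z$ can be eliminated. Since $\bar u$ has size at least 2 for $u\in Z$, a side of size 1 in the result comes from a side $v$ with $v\notin Z$. By the definition of $Z$ the opposite side had size 1. So that hyperedge was a loop at $v$, and it still is.
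\end{proof}

We call a hypergraph \textbf{elementary} if all its hyperedges are loops or crosses and no two of them share a vertex. Its components are then isolated vertices, single loops and single crosses, and $\rep$ is the product of the categories of the components.

An isolated vertex gives $\MM^{fd}_\F$ and a loop gives $\MM^{fd}_{\F[x,x^{-1}]}$. Each has one minimal dimension function, and their indecomposables are uniserial. A representation of a cross is a space with two decompositions into two summands, that is, a $\DD$-module. A cross has four minimal dimension functions $\alpha_{ij}$, the indicator functions of the sets $\{a_i,b_j\}$, and $\alpha_{11}+\alpha_{22}=\alpha_{12}+\alpha_{21}$. The modules of $\DD$ are classical; we recall them for completeness.

\begin{lemma}\label{cross}
The finite dimensional indecomposable $\DD$-modules are uniserial. Up to isomorphism they consist of four modules of dimension $n$ for each $n\ge1$, and one module of dimension $2n\deg f$ for each $n\geq1$ and each monic irreducible $f\in\F[x]$ other than $x$ and $x-1$.
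\end{lemma}

\begin{proof}
Let $p$ and $q$ be the projections onto $M(a_1)$ and $M(b_1)$. The element $z=(p-q)^2$ is central, so on an indecomposable module its minimal polynomial is a power of an irreducible $f$. Replacing $q$ by $1-q$ replaces $z$ by $1-z$. So it is enough to describe the modules on which $1-z=(1-p-q)^2$ is invertible.

The element $1-p-q$ acts as $-q$ on $M(a_1)$ and as $1-q$ on $M(a_2)$. It is therefore invertible exactly when both diagonal blocks of $M(h)$ are. In that case write $M(h)$ in the form (\ref{schur}), and identify $M(b_1)$ with $M(a_1)$ by $D$ and $M(b_2)$ with $M(a_2)$ by $\psi$. What remains is a representation $(P,Q)$ of the oriented cycle with two vertices such that $1+QP$ is invertible, and $z$ acts as $(-PQ)\oplus(-QP)$. This is an exact equivalence between categories that are closed under subobjects.

By Fitting's lemma an indecomposable $(P,Q)$ either has $P$ and $Q$ invertible or is nilpotent. In the first case it is given by a module $\F[z]/(f(z)^n)$ with $f\ne x,x-1$. In the second it is one of the two strings of its dimension. All of these are uniserial. The exchange $q\leftrightarrow 1-q$ supplies two more strings in each dimension, with $f=x-1$.
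\end{proof}

\section{Wild Hypergraphs}

We show that a reduced positive hypergraph is wild unless it is elementary. All hypergraphs in this section are positive. Put $\Lambda:=M_3(\free)$, with matrix units $E_{ij}$, and let
$$\nu:=E_{12}+E_{23},\qquad\sigma:=-1-\nu,\qquad\tau:=\begin{pmatrix}0&0&-1\\0&1&1\\1&x&y\end{pmatrix}.$$

\begin{lemma}\label{generators}
The elements $\sigma$, $\tau$ and $1+\sigma+\tau$ are invertible, $(\sigma+1)^3=0$, and $\sigma,\tau$ generate $\Lambda$ as a unital $\F$-algebra.
\end{lemma}

\begin{proof}
The claims about $\sigma$ follow from $\nu^3=0$. Both $\tau$ and $1+\sigma+\tau=\tau-\nu$ have first column $(0,0,1)^T$ and an upper right $2\times2$ block that is an integer matrix of determinant 1. So they are invertible. The subalgebra generated by $\sigma$ and $\tau$ contains $E_{13}=\nu^2$, $E_{33}=\tau E_{13}$ and $E_{23}=\nu E_{33}$. It also contains
$$E_{33}\tau=E_{31}+xE_{32}+yE_{33}\qquad\text{and}\qquad E_{33}\tau\nu=E_{32}+xE_{33}.$$
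Multiplying these on the right by $E_{33}$ gives $yE_{33}$ and $xE_{33}$. We then get $E_{32}$, $xE_{32}$ and $E_{31}$, and hence everything.
\end{proof}

A \textbf{model} $G$ on $H$ consists of a nonzero dimension function $\mu$ and, for each $h$, an invertible $\mu(A_h)\times\mu(B_h)$ matrix $G(h)$ over $\Lambda$. Each right $\Lambda$-module $U$, of any dimension, then gives a representation $G_U$ with $G_U(v)=U^{\mu(v)}$. The model is \textbf{full} if, for every $U$, each subrepresentation of $G_U$ equals $G_{U'}$ for a submodule $U'\subseteq U$. We call $H$ \textbf{wild} if it has a full model. By Lemma \ref{generators}, a subspace of $U$ is a submodule as soon as it is stable under $\sigma$ and $\tau$.

If some $H_d$ is wild then so is $H$, by extending a model by zero. If a reduction of $H$ is wild then so is $H$, by the construction $N\mapsto\tilde N$ of Lemma \ref{morita}. The next lemma gives a third way to transfer wildness. It disposes of all but finitely many hyperedges at once.

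\begin{lemma}\label{special}
Let $J$ be a finite nonempty set of hyperedges of $H$, and let $K$ be obtained from $H$ by deleting $J$ and keeping all vertices. There are distinct minimal dimension functions $\alpha_1,\dots,\alpha_m$ of $K$ and positive integers $n_i$ such that $\sum n_i\alpha_i$ agrees, on the vertices occurring in $J$, with a nowhere zero dimension function of $H$.

For any such choice, let $H'$ have vertices $x_1,\dots,x_m$, and let its hyperedges be those of $J$ with each $v$ replaced by $\sum_i\alpha_i(v)x_i$. Then these sums are nonempty and $H'$ is positive. If $H'$ is wild, so is $H$.
\end{lemma}

\begin{proof}
Let $d$ be a nowhere zero dimension function of $H$. It is also one of $K$. Using Lemma \ref{minimal}(i), repeatedly subtract from it a minimal dimension function of $K$ that is nonzero at some vertex occurring in $J$. After finitely many steps the remainder vanishes at all these vertices. This gives the $\alpha_i$ and $n_i$. For any choice as in the statement the sums are nonempty, and $x_i\mapsto n_i$ is a nowhere zero dimension function of $H'$.

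Choose representations $S_i$ of $K$ with dimension functions $\alpha_i$, and fix bases. For $N\in\Rep(H')$ consider the representation $M:=\bigoplus_i N(x_i)\otimes S_i$ of $K$. Since $M(v)=\bigoplus_i N(x_i)^{\alpha_i(v)}$, putting $M(h):=N(h)$ for $h\in J$ makes $M$ a representation of $H$. The same formulas take a model on $H'$ to a model on $H$.

By Lemma \ref{minimal}(ii), a subrepresentation of $M$ has the form $\bigoplus N'(x_i)\otimes S_i$ for subspaces $N'(x_i)\subseteq N(x_i)$. The conditions imposed by $J$ say exactly that $N'$ is a subrepresentation of $N$. So a full model goes to a full model.
\end{proof}

We call $H'$ a \textbf{specialization} of $H$ to $J$. Under specialization a large hyperedge stays large, since sizes do not decrease and a repeated vertex still gives a repeated vertex. A loop stays a loop or becomes large, and a cross stays a cross or becomes large. Either one becomes large if one of its vertices is replaced by a sum of size at least 2.

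\begin{lemma}\label{one}
If $H$ has exactly one hyperedge $A=B$, and it is large, then $H$ is wild.
\end{lemma}

\begin{proof}
In Case 1 and in (a) and (b) of Case 2, the matrix of the model has the form (\ref{schur}). We write $M'$ for a subrepresentation of $G_U$.

\smallskip
\textit{Case 1: some vertex $u$ occurs on both sides.} Write $A=u+A'$ and $B=u+B'$, where $A'$ and $B'$ are nonempty. Let $K$ have the same vertices as $H$ and the single hyperedge $A'=B'$. It is positive, so it has minimal dimension functions $\alpha$ and $\beta$ with $\alpha(u)>0$ and $\beta(A')=\beta(B')>0$. Choose representations $S$ and $T$ of $K$ with these dimension functions, with $S=T$ if $\alpha=\beta$, and fix bases. Put $W:=S$ if $\alpha=\beta$, and $W:=S\oplus T$ otherwise.

Let $\mu$ be the dimension function of $W$, and let $\psi$ be the matrix over $\F$ of the isomorphism $W(A')\to W(B')$. Let $i$, $j$ and $k$ index basis vectors of $S(u)$, $T(A')$ and $T(B')$ respectively. Let $D$ be the identity matrix of size $\mu(u)$ with its $(i,i)$ entry replaced by $\sigma$. Let $P$ have the entry $1$ at $(i,k)$ and let $Q$ have the entry $\tau$ at $(j,i)$, with all their other entries zero. Then (\ref{schur}) defines a model on $H$.

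The family $M'$ is respected by $D$, hence by $D^{-1}$, which is a polynomial in $D$ over $\F$. It is respected by $P$, $Q$ and $\psi+QD^{-1}P$, hence by $\psi$. It is also respected by $\psi^{-1}$, which is a block of $\Phi^{-1}$. So $M'$ is a subrepresentation of the representation $U\otimes W$ of $K$. By Lemma \ref{minimal}(ii) it is $(U_1\otimes S)\oplus(U_2\otimes T)$ if $\alpha\neq\beta$. If $\alpha=\beta$ it is $U_1\otimes S$, and we put $U_2:=U_1$. The blocks $D$, $P$ and $Q$ give
$$U_1\sigma\subseteq U_1,\qquad U_1\subseteq U_2,\qquad U_2\tau\subseteq U_1 .$$
Hence $U_1$ is a submodule and $U_2\subseteq U_1\tau^{-1}=U_1$. The model is full.

\smallskip
\textit{Case 2: the sides have no common vertex.} Delete any vertices from the sides, leaving both nonempty. The remaining terms are the support of a dimension function: give each vertex the remaining size of the opposite side. So it suffices to prove wildness after such a deletion.

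If no vertex is repeated, one side has size at least 3 and we reach (a) below. Otherwise we may assume that a vertex $u$ occurs $m\geq2$ times in $A$. Since $B$ contains either two distinct vertices that occur once or a repeated vertex, we reach (b) or (c), after exchanging the sides if necessary. In (a) and (b) we take $D$ and $\psi$ to be identity matrices, so that
$$\Phi=\begin{pmatrix}1&P\\Q&1+QP\end{pmatrix},\qquad\Phi^{-1}=\begin{pmatrix}1+PQ&-P\\-Q&1\end{pmatrix}.$$

(a) \textit{The hyperedge is $u+a=w+(b_1+b_2)$.} Put $\mu(a)=2$ and $\mu=1$ at the other four vertices. Take $P=(1,1)$ and $Q=(\sigma,\tau)^T$. The block $P$ of $\Phi$ and the block $-Q$ of $\Phi^{-1}$ give
$$M'(u)\subseteq M'(b_1)\cap M'(b_2),\qquad M'(b_1)\sigma\subseteq M'(u),\qquad M'(b_2)\tau\subseteq M'(u).$$
So $U':=M'(u)$ is a submodule and $M'(b_1)=M'(b_2)=U'$. The upper left blocks give $U'\subseteq M'(w)$ and $M'(w)(1+\sigma+\tau)\subseteq U'$, so $M'(w)=U'$. Thus $M'(B)=(U')^3$. Applying $\Phi^{-1}$ gives $M'(A)=(U')^3$, so $M'=G_{U'}$.

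(b) \textit{The hyperedge is $mu=w+w'$ or $mu=mw$, with $m\geq2$.} Put $\mu(u)=\mu(w)=1$, and $\mu(w')=m-1$ in the first case. The first block row of $\Phi$ belongs to the first copy of $u$, and the first block column to the first copy of $w$. Take
$$P=(\tau,0,\dots,0),\qquad Q=(\tau^{-1}(\sigma-1),0,\dots,0)^T,$$
so that $1+PQ=\sigma$. The upper left block of $\Phi$ gives $M'(u)\subseteq M'(w)$. The first row of $\Phi^{-1}$ gives $M'(w)\sigma\subseteq M'(u)$ and $M'(w)\tau\subseteq M'(u)$. So $U':=M'(u)$ is a submodule. Then $M'(A)=(U')^m$, hence $M'(B)=(U')^m$, and $M'=G_{U'}$.

(c) \textit{The hyperedge is $mu=nw$, with $2\le m<n$.} Let $H'$ have two vertices $w,z$ and the hyperedge
$$h':\quad z+(m-1)(w+z)=(n-1)w .$$
It is positive, with $d(w)=m$ and $d(z)=n-m$. The hyperedge $h'$ is large and has $w$ on both sides, so $H'$ is wild by Case 1. For $N\in\Rep(H')$ put $M(w):=N(w)$ and $M(u):=N(w)\oplus N(z)$. Then
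$$M(A)=N(w)\oplus\big(N(z)\oplus M(u)^{m-1}\big),\qquad M(B)=N(w)\oplus N(w)^{n-1},$$
and $1\oplus N(h')$ makes $M$ a representation of $H$. The same formulas transfer models.

Let $M'$ be a subrepresentation of $M$. The space $M'(B)=M'(w)\oplus M'(w)^{n-1}$ splits along the displayed decomposition of $M(B)$. Hence $M'(A)=M'(u)^m$ splits along the displayed decomposition of $M(A)$, with first part $M'(w)$. Looking at the first copy of $u$, we get $M'(u)=M'(w)\oplus N'(z)$ for a subspace $N'(z)\subseteq N(z)$. The second parts then show that $M'(w)$ and $N'(z)$ form a subrepresentation of $N$. So a full model on $H'$ gives a full model on $H$.
\end{proof}

\begin{theorem}\label{wild}
A reduced positive hypergraph that is not elementary is wild.
\end{theorem}

\begin{proof}
If there is a large hyperedge, specialize to it and apply Lemmas \ref{special} and \ref{one}. Otherwise there are two hyperedges $h_1,h_2$ with a common vertex. Specializing to $\{h_1,h_2\}$, we may assume that $H$ is finite and has no other hyperedges. The two still have a common vertex. If either has become large we are in the previous case. If both are loops, at the vertex $v$ say, then the indicator function of $v$ and the matrices $\sigma,\tau$ form a full model.

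So we may assume that $h_2$ is a cross $a_1+a_2=b_1+b_2$ and that $a_1$ occurs in $h_1$. Let $d$ be a nowhere zero dimension function. When $h_1$ is deleted, the minimal dimension functions are the four $\alpha_{ij}$ and the indicator functions $1_v$ of the vertices $v$ outside $h_2$. We have
$$d(h_2)\,d=\sum_{i,j}d(a_i)d(b_j)\,\alpha_{ij}+\sum_v d(h_2)d(v)\,1_v ,$$
with all coefficients positive. So we may use all of these functions to specialize to $\{h_1\}$. This replaces $a_1$ by a sum of two vertices. Thus $h_1$ becomes large, and Lemmas \ref{special} and \ref{one} finish the proof.
\end{proof}

\section{The Classification of the Finite Dimensional and Finite Type Representations}

Put $H:=H_L$. Let $\mathcal D^{ft}$ be the set of all dimension functions on $H$, and let $\mathcal D^{fd}$ consist of those that are nonzero at only finitely many vertices of $V$. Fix $*\in\{fd,ft\}$. By Proposition \ref{dictionary}, $\MM_L^*$ is the union of the categories $\rep(H_d)$ for $d\in\mathcal D^*$.

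A \textbf{square} is a set of four distinct minimal dimension functions in $\mathcal D^*$ that satisfy $\alpha_1+\alpha_2=\alpha_3+\alpha_4$. A \textbf{block} is either a square or a set $\{\alpha\}$, where $\alpha\in\mathcal D^*$ is minimal and lies in no square. For a block $b$, let $\MM_b$ be the category of modules whose dimension function is an $\N$-linear combination of the members of $b$.

\begin{theorem}\label{main}
Let $L$ be the Leavitt path algebra, over a field $\F$, of a separated digraph, a weighted digraph or a hypergraph, and let $*\in\{fd,ft\}$. Exactly one of the following holds.

\smallskip
(a) For every $d\in\mathcal D^*$ the complete reductions of $H_d$ are elementary.

\smallskip
(b) $L$ has a quotient isomorphic to $M_I(\free)$ for a nonempty set $I$, which is finite if $*=fd$.

\smallskip
\noindent In case (a), each $\MM_b$ is equivalent to $\MM^{fd}_\F$, $\MM^{fd}_{\F[x,x^{-1}]}$ or $\MM^{fd}_\DD$, the last exactly when $b$ is a square. There are no nonzero homomorphisms between different $\MM_b$. Every $M\in\MM_L^*$ decomposes uniquely as $\bigoplus_bM_b$ with $M_b\in\MM_b$. For $*=fd$, the families $(M_b)$ that occur are those with finitely many nonzero members. For $*=ft$, they are those in which, for each $v\in V$, only finitely many $M_bv$ are nonzero. The blocks and their types do not depend on $\F$.

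In case (b) there is an exact fully faithful functor $\MM^{fd}_{\free}\to\MM_L^*$ whose essential image is closed under submodules.
\end{theorem}

\begin{proof}
Suppose (a) holds. Let $d\in\mathcal D^*$ and let $\bar H_d$ be a complete reduction of $H_d$. By Lemma \ref{morita}, $\rep(H_d)$ is equivalent to the product of the categories $\rep(C)$ over the components $C$ of $\bar H_d$. The minimal dimension functions supported in $\supp d$ correspond to those of the components. Functions from different components have disjoint supports in $\bar H_d$. So the squares supported in $\supp d$ are exactly the quadruples coming from crosses.

Any finitely many members of $\mathcal D^*$ are supported in the support of their sum, which lies in $\mathcal D^*$. It follows that distinct squares are disjoint, so the blocks partition the minimal members of $\mathcal D^*$. It also follows that a block $b$ supported in $\supp d$ is the set of minimal dimension functions of a single component $C$, and then $\MM_b$ corresponds to $\rep(C)$. This identifies $\MM_b$, in a way that does not involve $\F$. Choosing $d$ to support two blocks at once shows that there are no nonzero homomorphisms between them.

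If $M\in\MM_L^*$ has dimension function $d$, then $M$ is the direct sum of its parts in the various $\rep(C)$, and each part lies in some $\MM_b$. Collecting the parts gives $M=\bigoplus M_b$. This decomposition is unique because different blocks have no nonzero homomorphisms between them. The conditions on the family $(M_b)$ simply say that its direct sum lies in $\MM_L^*$. Note also that every indecomposable in $\MM_L^*$ is uniserial, by Lemma \ref{cross} and the remarks before it.

Now suppose (a) fails. By Theorem \ref{wild}, $H_d$ has a full model $G$ for some $d\in\mathcal D^*$. Let $\mu$ be its dimension function and let $I_0$ be the disjoint union of the sets $\{1,\dots,\mu(v)\}$ for $v\in V$. This set is nonempty by Proposition \ref{dictionary}, and it is finite if $*=fd$. By the same proposition, $G_U$ makes $U^{(I_0)}$ an $L$-module on which the generators act by matrices over $\Lambda$ that do not depend on $U$. Taking $U=\Lambda$ shows that these matrices satisfy the relations of $L$. So they define a homomorphism $\pi:L\to M_{I_0}(\Lambda)$, in which $\pi(v)$ is the diagonal idempotent on the indices belonging to $v$.

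Next let $U$ be the free module of finitely supported columns indexed by $I_0$. Then $U^{(I_0)}$ is $M_{I_0}(\Lambda)$, with $L$ acting by right multiplication through $\pi$, and $\pi(L)$ is an $L$-submodule. Since $G$ is full, $\pi(L)$ consists of all matrices whose columns lie in some submodule $U'\subseteq U$. The columns of the $\pi(v)$ include a basis of $U$, so $U'=U$ and $\pi$ is onto. As $M_{I_0}(\Lambda)\cong M_I(\free)$ with $I=I_0\times\{1,2,3\}$, we get (b).

Finally suppose (b) holds. The functor $U\mapsto U^{(I)}$ from $\free$-modules to $L$-modules is exact and fully faithful, and it preserves submodule lattices. It takes finite dimensional modules into $\MM_L^*$, because each vertex acts by a matrix with finitely many nonzero entries. The module $\free/(x,y)^2$ is indecomposable but not uniserial, and so is its image. Hence (a) does not hold.
\end{proof}

For $*=fd$, case (a) is the direct sum decomposition displayed in the introduction, with $\mathcal S$, $\mathcal T$ and $\mathcal U$ the sets of blocks of the three types. The proof also shows that (a) holds if and only if every indecomposable in $\MM_L^*$ is uniserial.

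If the graph is finite, then so is $H$, and the criterion is effective. There is a dimension function $d$ of largest support. It can be found by linear programming, since a vertex lies in this support exactly when the equations of $H$ have a nonnegative rational solution that is positive there. Then $\MM_L^{fd}\simeq\rep(H_d)$, and we compute any one complete reduction of $H_d$. If it is not elementary, we are in case (b). If it is, all indecomposables are uniserial, so we are in case (a), and its components are the blocks.

For a finite graph there is also a numerical test. For a dimension function $d$ on $H$ put
$$\chi(d):=\sum_{v\in V_H}d(v)^2-\sum_hd(h)^2 .$$
For a finite separated digraph this is $\sum_{v\in V}d(v)^2-\sum_{X\in\Pi}d(sX)^2$.

\begin{theorem}\label{form}
Suppose the graph defining $L$ is finite.

(i) $L$ has finitely many finite dimensional indecomposables, up to isomorphism, if and only if $\chi(d)>0$ for every nonzero dimension function $d$.

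(ii) Case (a) of Theorem \ref{main} holds if and only if $\chi(d)\geq0$ for every dimension function $d$.

(iii) $L$ maps onto some $M_n(\free)$ if and only if $\chi(d)<0$ for some dimension function $d$.
\end{theorem}

\begin{proof}
Passing to a support hypergraph does not change $\chi$. Neither does elimination, because $d(u)=d(h_u)$. An isolated vertex $v$ contributes $d(v)^2$ to $\chi$, a loop contributes $0$, and a cross contributes
$$\tfrac12\big(d(a_1)-d(a_2)\big)^2+\tfrac12\big(d(b_1)-d(b_2)\big)^2 .$$
So $\chi\geq0$ in case (a). In that case $\chi$ is positive on all nonzero dimension functions exactly when all blocks come from isolated vertices. This is also exactly when there are finitely many indecomposables.

In case (b) there are infinitely many indecomposables. Let $S$ be the $L$-module that comes from the one dimensional $\free$-module on which $x$ and $y$ act as zero, and let $d$ be its dimension function. Let $\Delta$ be the quiver on $V_H$ that has, for each $h$, one arrow from each term of $A_h$ to each term of $B_h$. Then $\rep(H)$ is a full exact subcategory of the representations of $\Delta$, and the Euler form of $\Delta$ takes the value $\chi(d)$ at $d$. By the standard formula for the Euler form of a quiver \cite{rin},
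$$\chi(d)=\dim\End_\Delta(S)-\dim\Ext^1_\Delta(S,S).$$
An exact fully faithful functor is injective on $\Ext^1$, and the self-extensions of our $\free$-module form a space of dimension 2. So $\chi(d)\le1-2<0$. All three statements follow.
\end{proof}

For a finite ordinary digraph, $\chi(d)$ is the sum of the squares of the values of $d$ at the sinks. This accounts for the tameness found in \cite{ko}.

We now determine the blocks for an arbitrary ordinary digraph $\Gamma$. A \textbf{boundary path} is an infinite path, or a finite path (possibly of length 0) ending at a sink or an infinite emitter. Two boundary paths are in the same \textbf{tail class} if they become equal after a finite initial segment is removed from each. For a tail class $T$, let $d_T(v)$ be the number of members of $T$ starting at $v$. We call $T$ \textbf{locally finite} if every $d_T(v)$ is finite, and \textbf{cyclic} if it contains $C^\infty=CCC\cdots$ for a cycle $C$.

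\begin{theorem}\label{ordinary}
Let $\Gamma$ be any digraph and let $L=L(\Gamma)$. Then case (a) of Theorem \ref{main} holds for both $\MM_L^{ft}$ and $\MM_L^{fd}$, and there are no squares. The blocks of $\MM_L^{ft}$ are the sets $\{d_T\}$, one for each locally finite tail class $T$. The blocks of $\MM_L^{fd}$ are those with $T$ finite. The category of $\{d_T\}$ is equivalent to $\MM^{fd}_{\F[x,x^{-1}]}$ if $T$ is cyclic, and to $\MM^{fd}_\F$ otherwise.
\end{theorem}

\begin{proof}
Form $\Gamma^+$ by adding a sink $q_v$ and an arrow $v\to q_v$ for each infinite emitter $v$. Then $H$ has one hyperedge $v=\sum_{se=v}te$ for each nonsink $v$ of $\Gamma^+$. Call a path of $\Gamma^+$ \textit{maximal} if it is infinite or ends at a sink. Extending paths that end at an infinite emitter $v$ to $q_v$ identifies the tail classes of $\Gamma$ with the tail classes of maximal paths in $\Gamma^+$. This extends $d_T$ to all vertices of $H$. If $T$ is locally finite then $d_T$ is a dimension function, as we see by sorting paths by their first arrow.

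For a dimension function $d$, let $\Gamma_d$ be the subgraph of $\Gamma^+$ induced on $\supp d$. It is row-finite and closed under predecessors, and its sinks are sinks of $\Gamma^+$. So the maximal paths lying in $\Gamma_d$ form a union of tail classes, and at least one of them starts at each vertex of $\Gamma_d$. At most $d(v)$ of them start at $v$. Indeed, for each $n$ we have $d(v)=\sum d(tp)$, summed over the paths $p$ in $\Gamma_d$ from $v$ that have length $n$ or are shorter and end at a sink. For large $n$ these paths distinguish any given finite set of maximal paths.

Thus $d_T\le d$ for each class $T$ lying in $\Gamma_d$, and every minimal dimension function is some $d_T$. Conversely, let $T$ be locally finite. It lies in $\Gamma_{d_T}$, and by the bound above it exhausts the maximal paths there. By Lemma \ref{minimal}(i) there is a minimal $d_{T'}\le d_T$. Then $T'$ lies in $\Gamma_{d_T}$, so $T'=T$. Hence $T\mapsto d_T$ is a bijection from the locally finite classes to the minimal dimension functions.

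Now apply the two steps of Theorem \ref{reduction} to $H_d$. Since $d$ does not increase along arrows, it is constant on each cycle of $\Gamma_d$, so these cycles have no exits in $\Gamma_d$. Step 1 contracts the components of the subgraph formed by those arrows of $\Gamma_d$ whose source emits no other arrow of $\Gamma_d$. In this subgraph each vertex emits at most one arrow. So a component either contains exactly one cycle, and then each of its vertices emits an arrow of the subgraph, or it is a tree in which at most one vertex emits none.

After Step 1, therefore, each vertex is the left side of at most one hyperedge. That hyperedge is a loop or has a right side of size at least 2. Step 2 removes all those of the latter kind. We are left with isolated vertices and disjoint loops, one loop for each cycle of $\Gamma_d$.

So every $H_d$ has an elementary complete reduction without crosses. All indecomposables of finite type are then uniserial, case (a) holds, and there are no squares. For $d=d_T$ there is a single component. It is a loop exactly when $\Gamma_{d_T}$ contains a cycle $C$, that is, when $C^\infty\in T$. Finally $\sum_{v\in V}d_T(v)=|T|$, so $d_T\in\mathcal D^{fd}$ exactly when $T$ is finite.
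\end{proof}

An infinite path that is not eventually periodic has infinitely many different tails. So a finite tail class either is cyclic or consists of the paths ending at a sink or an infinite emitter. When $\Gamma$ is row-finite, the finite classes correspond to the maximal cycles and the maximal sinks with finitely many predecessors, and we recover \cite[Theorem 4.7]{ko}. When $T$ is locally finite and not cyclic, the unique indecomposable in its block is the simple module with basis $T$ considered in \cite{che,ar}.

\begin{example}
Let a vertex $v$ emit one arrow to each of four sinks $a_1,a_2,b_1,b_2$. Let the arrows to the $a_i$ form one part and the arrows to the $b_j$ another. Eliminating $v$ leaves a cross, so $\MM_L^{fd}\simeq\MM^{fd}_\DD$. In contrast to the row-finite ordinary case, there are nonsplit extensions between nonisomorphic finite dimensional simple modules. If we identify two of the sinks, or add an arrow to a new sink to one of the parts, the hyperedge becomes large and $L$ maps onto some $M_n(\free)$.
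\end{example}

\begin{example}
Take vertices $v_1,v_2,\dots$ and two arrows from each $v_n$ to $v_{n+1}$, with every arrow a part by itself. All dimension functions are constant, so $L$ has no nonzero finite dimensional module. The hypergraph reduces to one vertex with infinitely many loops. Thus (a) holds for $\MM_L^{fd}$, while (b) holds for $\MM_L^{ft}$.
\end{example}

\begin{example}
Let $\Gamma$ be the ray $v_1\to v_2\to\cdots$ together with an arrow from every $v_n$ to a sink $w$. The tail class of the ray is locally finite and the tail class of $w$ is not. So $\MM_{L(\Gamma)}^{ft}\simeq\MM_\F^{fd}$, and $Mw=0$ for every module $M$ of finite type, although $\Gamma$ is row-finite and $w$ is a maximal sink. The remark in \cite[Section 4]{ko} that maximal sinks with infinitely many predecessors give modules of finite type therefore needs the local finiteness condition of Theorem \ref{ordinary}.
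\end{example}

\end{document}
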